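\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}

\DeclareMathOperator{\cse}{cse}
\DeclareMathOperator{\ccd}{ccd}
\DeclareMathOperator{\cbe}{cbe}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Fmax}{F^{\max}}
\newcommand{\Fmin}{F^{\min}}
\newcommand{\NIH}{\mathrm{NIH}}
\newcommand{\NIG}{\mathrm{NIG}}

\title{Cosystolic Expansion of Sheaves on Posets\\ via Partitions into Stars}
\author{Claude}
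\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of First and Kaufman that derives cosystolic expansion of a sheaf on a poset from coboundary expansion of its links and skeleton expansion of no-intersection hypergraphs. The theorem keeps its original hypotheses and bounds, including arbitrary intersection profiles and the guarantee for the correction algorithm.

The proof rests on a statement in which no sheaf appears. A small set of $m$-faces can be divided into pieces, each lying above a single nonempty face, so that few $(m+1)$-faces meet two pieces. Dividing a cocycle in this way gives pieces that are almost cocycles, and hence almost local coboundaries. Subtracting one of these coboundaries lowers the weight of the cocycle, and the theorem follows.
\end{abstract}

\tableofcontents

\section{Overview}

\subsection{General}

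A sheaf is a cosystolic expander in dimension $k$ if its $k$-cocycles are locally testable and those which are not coboundaries have large weight. First and Kaufman \cite{FK} found a criterion for this property that applies to arbitrary sheaves on graded posets. They used it to obtain good $2$-query locally testable codes and a local condition for the testability of lifted codes.

This paper gives a simpler proof of their criterion. We take the definitions from \cite{FK} and recall them in Section~\ref{sec:prelim}. No result of \cite{FK}, or of any other paper, is used in the proof.

\subsection{The Criterion}

Let $\calF$ be a sheaf on a weighted, oriented $d$-poset $X$, such as the face poset of a pure $d$-dimensional regular cell complex. We write $\cse_k$, $\ccd_k$ and $\cbe_k$ for cosystolic expansion, cocycle distance and coboundary expansion. The faces above a face $u$ form its star, or link, $X_u$. The number $L(X)$ measures how much the face counts of $X$ vary, and equals $1$ for simplicial and cube complexes.

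The graph $\NIG^{\ell,r,t}_u$ joins an $\ell$-face and an $r$-face once for each $t$-face containing both, provided that $u$ is a maximal common subface of the two. It is an $(\alpha,\beta)$-skeleton expander if every vertex set of weight $a$ spans edges of weight at most $\alpha a+\beta a^2$.

\begin{thm}[First--Kaufman; simplified, see Theorem~\ref{TH:main}]\label{TH:intro}
Given integers $k\ge0$, $F\ge1$ and reals $L\ge1$, $B>0$, one can find $K,K'\in(0,1]$ with the following property. Let $d\ge k+2$, let $L(X)\le L$, and let no $(k+2)$-face of $X$ have more than $F$ subfaces. Assume that, for some $\veps\in(0,1]$:
\begin{enumerate}[label=(\arabic*)]
\item $\cbe_{m-\dim u-1}(X_u,\calF_u)\ge\veps$ whenever $m\in\{k,k+1\}$ and $0\le\dim u\le m$;
\item $\NIG^{\ell,r,t}_u$ is a $((K\veps)^{2^{k+1-r}},B)$-skeleton expander whenever $\dim u<r\le\ell<t\le k+2$.
\end{enumerate}
Then $\cse_k(X,\calF)\ge K'(K\veps)^{2^{k+2}-1}$ and $\ccd_k(X,\calF)\ge K'(K\veps)^{2^{k+1}-1}$.
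\end{thm}

The full statement, Theorem~\ref{TH:main}, is \cite[Thm.~8.1]{FK}. It needs (2) only in a weaker form and only for the dimensions listed in an \emph{intersection profile}, and it also analyzes a correction algorithm.

\paragraph{About the Proof.}
Let $S$ be a small set of $m$-faces. We label each member of $S$ by one of its nonempty subfaces, in such a way that few $(m+1)$-faces are \emph{cut}, meaning that they contain two members with different labels. The labels are chosen among the \emph{heavy} faces, those in whose link the density of $S$ exceeds a threshold.

For example, let $S$ be a set of edges in a simplicial complex. Label an edge by a heavy endpoint if it has one, and by itself otherwise. In a cut triangle, either two edges of $S$ meet at a vertex that is not heavy, or two vertices are heavy. The first event is rare because the vertex links expand, and the second is rare because the underlying graph expands.

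Now let $S$ be the support of a cocycle $f$, and split $f=\sum_u f_u$ according to the labels. The coboundary of $f_u$ is supported on cut faces, so on average it is much smaller than $f_u$. Since $f_u$ lives in $X_u$, assumption (1) makes it close to a coboundary in $X_u$. For some $u$, subtracting that coboundary lowers the weight of $f$. A small cocycle can therefore be reduced to zero by local steps, which gives both bounds.

\paragraph{Relation to Other Works.}
Criteria of this type began with Kaufman, Kazhdan and Lubotzky \cite{KKL} and Evra and Kaufman \cite{EK}. Heavy (or fat) faces, and the use of skeleton expansion at faces that are not heavy, come from these papers. Asking each local correction to gain a fixed multiple of the weight of its face is an idea of Kaufman and Oppenheim \cite{KO} and Dikstein and Dinur \cite{DD}.

The closest argument is that of \cite[\S\S11--13]{FK}, which is the only earlier proof in this generality that we know. Our labels play the role of its terminal faces. The simplification has three sources.
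\begin{itemize}
\item Heaviness is a single inequality on the density of $S$. In \cite{FK} it is defined recursively, and the recursion is tracked by a family of Laurent polynomials.
\item Each member of $S$ receives exactly one label, so the pieces are disjoint. Ladders, the array of infima proving uniqueness of terminal faces, and the bound on the overlaps between pieces are replaced by a minimal counterexample. That step imitates the usual inductive proof of Newman's lemma \cite{New,Hue}.
\item The sheaf enters only through Lemma~\ref{LM:move}, where the triangle inequality produces a correction directly. No theory of mock locally minimal cochains, or of their expansion, is needed.
\end{itemize}

For simplicial complexes with spectrally expanding links, Kaufman and Mass \cite{KM22} and Dikstein and Dinur \cite{DD} avoid fat faces and obtain better bounds. They too work with the densities of the support in links, which suggested our definition of heaviness. Kaufman and Mass \cite{KM25} recently treated sheaves in that setting. For cube complexes there is a random walk argument of Dinur, Lin and Vidick \cite{DLV}, adapted in \cite{GJ,CHLT}. These proofs use the structure of simplices or cubes, together with mixing assumptions other than those of Theorem~\ref{TH:main}.

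\subsection{Structure of This Paper}

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:main} the full statement. Section~\ref{sec:reduction} reduces it to a partition theorem, which is proved in Section~\ref{sec:partition}. That completes the proof.

The rest is optional. Section~\ref{sec:poly} shows that a two-set mixing hypothesis improves the exponents to $k+2$ and $k+1$ on any poset. Appendix~\ref{sec:constants} recovers the explicit constants of the technical version \cite[Thm.~11.2]{FK}, after correcting one inverted fraction in its statement.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted Posets}

A \emph{$d$-poset} is a finite poset $X$ with a least element $\emptyset$ and a function $\dim:X\to\mathbb Z$. We require that $\dim\emptyset=-1$, that $\dim$ increases by $1$ along every covering relation, and that all maximal elements have dimension $d$. Elements are called faces, and $x$ is a subface of $y$ if $x\le y$. For $A\subseteq X$ and $u\in X$, put
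\[
A(i)=\{x\in A:\dim x=i\},\qquad A_u=\{x\in A:x\ge u\}.
\]
Dimensions are always those of $X$, also for faces of $X_u$. The set of $i$-dimensional subfaces of $x$ is $x(i)$, and $\Inf\{x,y\}$ is the nonempty set of maximal common subfaces of $x$ and $y$.

Let $\Fmax_{i,j,l}$ and $\Fmin_{i,j,l}$ be the largest and smallest number of $j$-faces between an $i$-face and an $l$-face containing it. The index $i$ is omitted when it is $-1$. The \emph{lower irregularity} $L(X)$ is the maximum of $\Fmax_{i,j,l}/\Fmin_{i,j,l}$ over $-1\le i\le j\le l\le d$.

Throughout, $X$ carries a \emph{proper weight function} $w$. This means that $w$ is a positive probability distribution on $X(d)$, extended to $X$ by the first formula below. The second formula defines the weight function $w_u$ of the link $X_u$. For $x\in X(j)_u$,
\[
w(x)=\sum_{\sigma\in X(d)_x}\frac{w(\sigma)}{|\sigma(j)|},\qquad
w_u(x)=\frac1{W(u)}\sum_{\sigma\in X(d)_x}\frac{w(\sigma)}{|\sigma(j)_u|},
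\qquad\text{where } W(u)=w(X(d)_u).
\]
The weight of a set is the sum of the weights of its members. Thus $w(X(j))=1$, and $w_u(X(j)_u)=1$ for $\dim u\le j\le d$. For $u\in X(i)$ and $x\in X(j)_u$, the definitions give
\begin{equation}\label{EQ:W}
\frac{W(x)}{\Fmax_{j,d}}\le w(x)\le\frac{W(x)}{\Fmin_{j,d}},\qquad
\frac{W(x)}{\Fmax_{i,j,d}}\le W(u)w_u(x)\le\frac{W(x)}{\Fmin_{i,j,d}}.
\end{equation}
The next lemma collects everything we need about weights in one constant.

\begin{lem}\label{LM:weights}
Suppose that $L(X)\le L$ and that every face of dimension at most $n$ has at most $N$ subfaces. Put $c=L^3N$. Then for $j\le n$, $u\in X$, $x\in X(j)_u$ and $A\subseteq X(j)$,
\begin{gather}
c^{-1}w(x)\le w(u)\,w_u(x)\le c\,w(x),\label{EQ:link}\\
w(X(j)_u)\le c\,w(u),\label{EQ:star}\\
\textstyle\sum_{v\in X}w(A_v)\le c\,w(A).\label{EQ:sum}
\end{gather}
\end{lem}

\begin{proof}
Let $i=\dim u$. By \eqref{EQ:W}, the ratio $w(u)w_u(x)/w(x)$ lies in the interval
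\[
I=\left[\frac{\Fmin_{j,d}}{\Fmax_{i,d}\Fmax_{i,j,d}},\ \frac{\Fmax_{j,d}}{\Fmin_{i,d}\Fmin_{i,j,d}}\right],
\]
whose endpoints differ by a factor of at most $L^3$. Fix $\sigma\in X(d)$, and let $P$ be the number of pairs $(u',x')\in\sigma(i)\times\sigma(j)$ with $u'\le x'$. Counting by $u'$ gives $|\sigma(j)|/P\in I$, and counting by $x'$ gives $|\sigma(j)|/P\in[1/N,1]$. Hence $I\subseteq[c^{-1},c]$, which is \eqref{EQ:link}. Summing over $x\in X(j)_u$ gives \eqref{EQ:star}. In \eqref{EQ:sum}, each member of $A$ is counted at most $N$ times.
\end{proof}

\subsection{Sheaves and Their Expansion}

Fix a commutative ring $R$. An \emph{$R$-sheaf} $\calF$ assigns an $R$-module $\calF(x)$ to each face and a linear map $\res_{y\leftarrow x}:\calF(x)\to\calF(y)$ to each pair $x<y$, compatibly with composition. An \emph{$R$-orientation} assigns a unit $[y:x]$ to each covering pair, so that $\sum_{x<y<z}[z:y][y:x]=0$ whenever $\dim z=\dim x+2$. Put $C^j=\prod_{x\in X(j)}\calF(x)$ and define $\delta:C^j\to C^{j+1}$ by
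\[
(\delta f)(y)=\sum_{x\in y(j)}[y:x]\res_{y\leftarrow x}f(x).
\]
Then $\delta\delta=0$. The kernel of $\delta$ in $C^j$ is $Z^j$, and its image in $C^j$ is $B^j$. We write $\|f\|=w(\supp f)$ and $\dist(f,g)=\|f-g\|$.

The \emph{cosystolic expansion} $\cse_k(X,\calF)$ is the supremum of the $\mu$ such that $\|\delta f\|\ge\mu\dist(f,Z^k)$ for all $f\in C^k$. The \emph{cocycle distance} $\ccd_k(X,\calF)$ is the infimum of $\|f\|$ over $f\in Z^k-B^k$.

Let $C^j_u$ consist of the $j$-cochains supported in $X_u$. Then $\delta C^j_u\subseteq C^{j+1}_u$, and $C^\bullet_u$ is the cochain complex of the restricted sheaf $\calF_u$, with degrees shifted by $\dim u+1$. The \emph{coboundary expansion} condition $\cbe_{m-\dim u-1}(X_u,\calF_u)\ge\veps$ says that
\begin{equation}\label{EQ:cbe}
\text{for each $h\in C^m_u$ there is $g\in C^{m-1}_u$ with}\quad
\veps\,w_u(\supp(h+\delta g))\le w_u(\supp\delta h).
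\end{equation}

\subsection{Skeleton Expansion and Intersection Profiles}

The letter $\rho$ always denotes a quadruple $(t,\ell,r,b)$ with $t>\ell\ge r>b\ge-1$. Let $u\in X(b)$ and $A\subseteq X_u$. Define $E_\rho(u,A)$ to be the set of $t$-faces that contain some $x\in A(\ell)$ and $y\in A(r)$ with $u\in\Inf\{x,y\}$. The \emph{no-intersection hypergraph} $\NIH^{\ell,r,t}_u$ is an \emph{$(\alpha,\beta)$-skeleton expander} if, for all $A$,
\begin{equation}\label{EQ:skeleton}
w_u(E_\rho(u,A))\le\alpha a+\beta a^2,\qquad\text{where }a=\tfrac12\bigl(w_u(A(\ell))+w_u(A(r))\bigr).
\end{equation}
The corresponding condition for the graph $\NIG^{\ell,r,t}_u$ counts each $t$-face once for every such pair $\{x,y\}$, so it implies \eqref{EQ:skeleton}.

\begin{dfn}[Intersection Profile]\label{DF:profile}
An \emph{$m$-intersection profile} for $X$ is a set $\calP$ of quadruples $\rho$ with $t\le m+1$, together with a set $\Ad$ of pairs of integers that contains $(m+1,m)$. Write $x\prec z$ if $x<z$ and $(\dim z,\dim x)\in\Ad$. We require that whenever $x,y\prec z$ are distinct and $\dim x\ge\dim y$, one of the following holds:
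\begin{enumerate}[label=(\alph*)]
\item $y\prec x$;
\item some $u\in\Inf\{x,y\}$ satisfies $u\prec x$, $u\prec y$ and $(\dim z,\dim x,\dim y,\dim u)\in\calP$.
\end{enumerate}
\end{dfn}

Every intersection profile in the sense of \cite[\S7.3]{FK} is one in this sense. Indeed, axiom (4) there gives $(m+1,m)\in\Ad$, and axiom (3) gives (a) when $y<x$. When $x$ and $y$ are incomparable, the defining condition and axiom (1) give (b).

Taking all quadruples with $t\le m+1$ and all pairs gives a profile for every $X$. For a simplicial complex, one can let $\prec$ be the covering relation in dimensions up to $m+1$ and use only the quadruples $(i+1,i,i,i-1)$.

\section{Main Result}\label{sec:main}

\begin{thm}[{\cite[Thm.~8.1]{FK}}]\label{TH:main}
Given integers $k\ge0$, $F\ge1$ and reals $L\ge1$, $B>0$, one can find $K,K'\in(0,1]$ with the following property. Let $\calF$ be an $R$-sheaf on a properly weighted $R$-oriented $d$-poset $X$, where $d\ge k+2$, $L(X)\le L$ and $\Fmax_{i,j}\le F$ for $-1\le i\le j\le k+2$. Let $\veps\in(0,1]$ and $B'\ge1$. Put $\theta=K\veps$, $B_{-1}=B'B$, and $B_b=B$ for $b\ge0$. Assume that for both $m=k$ and $m=k+1$:
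\begin{enumerate}[label=(\arabic*)]
\item $\cbe_{m-\dim u-1}(X_u,\calF_u)\ge\veps$ whenever $0\le\dim u\le m$;
\item $X$ has an $m$-intersection profile $\calP_m$ such that, for all $\rho\in\calP_m$ and $u\in X(b)$, the hypergraph $\NIH^{\ell,r,t}_u$ is a $\bigl(\theta^{2^{k+1-r}},\,B_b\,\theta^{2^{k+1-r}-2^{k-b}}\bigr)$-skeleton expander.
\end{enumerate}
Then
\[
\cse_k(X,\calF)\ge\frac{K'}{B'}\,\theta^{2^{k+2}-1}
\qquad\text{and}\qquad
\ccd_k(X,\calF)\ge\frac{K'}{B'}\,\theta^{2^{k+1}-1}.
\]
Furthermore, run Algorithm~\ref{AL:correct} with $q=K\theta^{2^{k+1}-1}$ on any $f\in C^k$ with $\dist(f,Z^k)<\frac{K'}{B'}\theta^{2^{k+2}-1}$. Its output $f'$ lies in $Z^k$ and satisfies $\dist(f,f')\le K'^{-1}\theta^{-2^{k+1}}\dist(f,Z^k)$.
\end{thm}

\begin{alg}[{\cite[Alg.~8.2]{FK}}]\label{AL:correct}
The input is $f\in C^k$ and $q\ge0$. As long as there are a face $u$ with $0\le\dim u\le k$ and $g\in C^k_u$ such that $\|\delta f+\delta g\|<\|\delta f\|-q\,w(u)$, replace $f$ by $f+g$. Then output $f$.
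\end{alg}

Theorem~\ref{TH:intro} is the case where $B'=1$ and the profiles contain all quadruples, because $2^{k+1-r}-2^{k-b}\le0$.

\section{Reduction to a Partition Theorem}\label{sec:reduction}

In this section and the next, $0\le m\le d-1$, and $c$ is the constant of Lemma~\ref{LM:weights} for some $n\ge m+1$.

\subsection{Partitions into Stars}

\begin{dfn}[Labelling]
A \emph{labelling} of $S\subseteq X(m)$ is a map $\pi:S\to X-\{\emptyset\}$ with $\pi(x)\le x$ for all $x$. We write $\Cut(\pi)$ for the set of $(m+1)$-faces containing two members of $S$ with different labels.
\end{dfn}

\begin{thm}[Partition Theorem]\label{TH:partition}
Let $\calP$ be an $m$-intersection profile for $X$. Suppose that $\NIH^{\ell,r,t}_u$ is an $(\alpha_\rho,\beta_\rho)$-skeleton expander, with $\alpha_\rho,\beta_\rho\ge0$, for all $\rho\in\calP$ and $u\in X(b)$. Let $0<\tau_{-1}\le\tau_0\le\dots\le\tau_m=1$. Then every $S\subseteq X(m)$ with $w(S)<\tau_{-1}$ has a labelling $\pi$ such that
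\[
w(\pi(S))\le\frac{c}{\tau_0}\,w(S)
\qquad\text{and}\qquad
w(\Cut(\pi))\le c^7\sum_{\rho\in\calP}\Bigl(\frac{\alpha_\rho}{\tau_r}+\frac{\beta_\rho\tau_b}{\tau_r^2}\Bigr)\,w(S).
\]
\end{thm}

We prove this in Section~\ref{sec:partition}.

\subsection{Local Moves}

Let $q\ge0$. A \emph{$q$-move} for $f\in Z^m$ is a pair $(u,g)$ with $0\le\dim u<m$ and $g\in C^{m-1}_u$ such that
\[
\|f+\delta g\|<\|f\|-q\,w(u).
\]

\begin{lem}\label{LM:move}
Let $\eta>0$. Suppose that whenever $0\le\dim u\le m$ and $h\in C^m_u$, there is $g\in C^{m-1}_u$ with $\eta\|h+\delta g\|\le\|\delta h\|$. Let $f\in Z^m$, let $\pi$ be a labelling of $\supp f$, and let $\Pi$ be the set of its labels of dimension less than $m$. If
\begin{equation}\label{EQ:move}
\eta^{-1}\Fmax_{m,m+1}\,w(\Cut(\pi))+q\,w(\Pi)<\|f\|,
\end{equation}
then $f$ has a $q$-move.
\end{lem}

\begin{proof}
For each label $u$, let $f_u\in C^m_u$ agree with $f$ on $\pi^{-1}(u)$ and vanish elsewhere. If $z\in X(m+1)$ is not cut, then $f_u$ coincides on $z(m)$ with either $0$ or $f$, so $\delta f_u(z)=0$. If $z$ is cut, then $\delta f_u(z)\ne0$ for at most $|z(m)|$ labels $u$. Therefore
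\[
\sum_u\|\delta f_u\|\le\Fmax_{m,m+1}\,w(\Cut(\pi)).
\]
Choose $g_u\in C^{m-1}_u$ with $\eta\|f_u+\delta g_u\|\le\|\delta f_u\|$. Since $\|f-f_u\|=\|f\|-\|f_u\|$, the triangle inequality gives
\[
\|f\|-\|f+\delta g_u\|\ge\|f_u\|-\eta^{-1}\|\delta f_u\|.
\]
Sum this over all labels. The right-hand sides add up to more than $q\,w(\Pi)$, by \eqref{EQ:move} and $\sum_u\|f_u\|=\|f\|$. The left-hand side is $0$ when $\dim u=m$, because then $C^{m-1}_u=0$. Hence it exceeds $q\,w(u)$ for some $u\in\Pi$.
\end{proof}

The passage from local moves to expansion is standard; compare \cite{KKL,DD} and \cite[Prop.~12.7]{FK}.

\begin{lem}\label{LM:greedy}
Let $0\le k\le d-2$ and $\gamma,q>0$.
\begin{enumerate}[label=(\roman*)]
\item If every $f\in Z^k$ with $0<\|f\|<\gamma$ has a $0$-move, then $\ccd_k(X,\calF)\ge\gamma$.
\item Suppose that every $h\in Z^{k+1}$ with $0<\|h\|<\gamma$ has a $q$-move. Let $C,C'$ satisfy $w(X(k)_u)\le Cw(u)$ for $0\le\dim u\le k$, and $w(X(k+1)_x)\le C'w(x)$ for $x\in X(k)$. Then $\cse_k(X,\calF)\ge\min\{\gamma,q/C\}$. Also, if $\dist(f,Z^k)<\gamma/C'$, then Algorithm~\ref{AL:correct} turns $f$ into some $f'\in Z^k$ with $\dist(f,f')\le CC'q^{-1}\dist(f,Z^k)$.
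\end{enumerate}
\end{lem}

\begin{proof}
(i) A member of $Z^k-B^k$ of least weight is nonzero and has no $0$-move.

(ii) Suppose that $\|\delta f\|<\gamma$ and run the algorithm. It stops, because $\|\delta f\|$ decreases at each step and has finitely many possible values. For the output $f'$, the cocycle $\delta f'$ has weight less than $\gamma$ and no $q$-move, so it is $0$. A step at $u$ changes $f$ on a set of weight at most $Cw(u)$ and lowers $\|\delta f\|$ by more than $qw(u)$. Thus
\[
\dist(f,Z^k)\le\dist(f,f')\le Cq^{-1}\|\delta f\|.
\]
If instead $\|\delta f\|\ge\gamma$, then $\|\delta f\|\ge\gamma\dist(f,Z^k)$, as distances are at most $1$. This proves the bound on $\cse_k$. For the last claim, note that $\|\delta f\|=\|\delta(f-f_0)\|\le C'\|f-f_0\|$ for every $f_0\in Z^k$.
\end{proof}

\subsection{Proof of Theorem~\ref{TH:main}}\label{subsec:completion}

Apply Lemma~\ref{LM:weights} with $n=k+2$ and $N=(k+4)F$, so that $c=L^3(k+4)F$. Set
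\[
K=\frac1{2c^{10}(k+4)^4(1+B)},\qquad K'=\frac K{c^2},\qquad q=K\theta^{2^{k+1}-1}.
\]
Fix $m\in\{k,k+1\}$ and take the thresholds
\[
\tau_i=\theta^{2^{m-i}-1}\quad(0\le i\le m),\qquad \tau_{-1}=\theta^{2^{m+1}-1}/B'.
\]
Let $\rho\in\calP_m$, and let $(\alpha_\rho,\beta_\rho)$ be the pair in assumption (2). Put $e=2^{k-b}-2^{k+1-r}\ge0$. Then
\[
\frac{\alpha_\rho}{\tau_r}=\theta^{1+2^{k+1-r}-2^{m-r}}\le\theta,
\qquad
\frac{\beta_\rho\tau_b}{\tau_r^2}=B\,\theta^{1+(2^{m-k}-1)e}\le B\theta.
\]

Let $f\in Z^m$ with $0<\|f\|<\tau_{-1}$. Since $|\calP_m|\le(k+4)^4$, Theorem~\ref{TH:partition} gives a labelling $\pi$ of $S=\supp f$ with
\begin{equation}\label{EQ:good}
w(\pi(S))\le\frac c{\tau_0}\|f\|,\qquad
w(\Cut(\pi))\le c^7(k+4)^4(1+B)\theta\|f\|=\frac{\veps}{2c^3}\|f\|.
\end{equation}
By assumption (1) and \eqref{EQ:link}, the hypothesis of Lemma~\ref{LM:move} holds with $\eta=\veps/c^2$. As $\Fmax_{m,m+1}\le c$ and $q\le K\tau_0$, the left-hand side of \eqref{EQ:move} is at most $(\frac12+Kc)\|f\|<\|f\|$. So $f$ has a $q$-move, which is in particular a $0$-move.

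Now apply Lemma~\ref{LM:greedy} with $\gamma=\tau_{-1}$, where $C=C'=c$ is allowed by \eqref{EQ:star}. The case $m=k$ gives $\ccd_k(X,\calF)\ge\theta^{2^{k+1}-1}/B'$. The case $m=k+1$ gives
\[
\cse_k(X,\calF)\ge\min\Bigl\{\frac{\theta^{2^{k+2}-1}}{B'},\frac qc\Bigr\}\ge\frac{K'}{B'}\theta^{2^{k+2}-1}.
\]
It also gives the claim about the algorithm, since $K'\le1/c$ and $c^2/q\le K'^{-1}\theta^{-2^{k+1}}$. \qed

\section{Proof of Theorem~\ref{TH:partition}}\label{sec:partition}

\subsection{Choosing the Labels}

We first allow any set $H$ of permitted labels.

\begin{lem}\label{LM:label}
Let $\calP$ be an $m$-intersection profile for $X$, let $S\subseteq X(m)$, and let $S\subseteq H\subseteq X(0)\cup\dots\cup X(m)$. Then $S$ has a labelling $\pi$ with values in $H$ such that every face in $\Cut(\pi)$ has a subface in $E_\rho(u,H_u)$ for some $\rho\in\calP$ and $u\in X(b)-H$.
\end{lem}

\begin{proof}
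Define $\pi$ on all of $H$ by induction on dimension. If some $y\in H$ satisfies $y\prec x$, choose one and put $\pi(x)=\pi(y)$. Otherwise put $\pi(x)=x$.

Call a face $z$ \emph{split} if there are $x,y\in H$ with $x,y\prec z$ and $\pi(x)\ne\pi(y)$. By construction,
\begin{equation}\label{EQ:unsplit}
\text{if $x\in H$ is not split, then $\pi(y)=\pi(x)$ for all $y\in H$ with $y\prec x$.}
\end{equation}
A cut face is split, so it has a minimal split subface $z$. Let $x,y$ witness that $z$ is split, with $\dim x\ge\dim y$. Neither $x$ nor $y$ is split, so \eqref{EQ:unsplit} rules out case (a) of Definition~\ref{DF:profile}. Case (b) then gives $u\prec x,y$ and $\rho\in\calP$ with $z\in E_\rho(u,H_u)$. If $u$ were in $H$, then \eqref{EQ:unsplit} would give $\pi(x)=\pi(u)=\pi(y)$. Hence $u\notin H$.
\end{proof}

\subsection{Completion of the Proof}

Call a face $u$ of dimension at most $m$ \emph{heavy} if
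\[
w(S_u)\ge\tau_{\dim u}\,w(u),
\]
and let $H$ be the set of heavy faces. Then $H(m)=S$, and $\emptyset\notin H$ because $w(S)<\tau_{-1}$. For every face $u$ and $0\le r\le m$, applying \eqref{EQ:sum} to $S_u$ gives
\begin{equation}\label{EQ:markov}
w(\{x\in H_u:\dim x\ge r\})\le\frac1{\tau_r}\sum_{x\ge u}w(S_x)\le\frac c{\tau_r}\,w(S_u).
\end{equation}
Let $\pi$ be the labelling of Lemma~\ref{LM:label}. Taking $u=\emptyset$ and $r=0$ in \eqref{EQ:markov} yields the bound on $w(\pi(S))$.

Next, fix $\rho\in\calP$ and $u\in X(b)-H$, and let $a$ be as in \eqref{EQ:skeleton} for $A=H_u$. By \eqref{EQ:link}, \eqref{EQ:markov} and the fact that $u$ is not heavy,
\[
a\le\frac{c^2\,w(S_u)}{\tau_r\,w(u)}<\frac{c^2\tau_b}{\tau_r}.
\]
Skeleton expansion and \eqref{EQ:link} now give
\[
w(E_\rho(u,H_u))\le c\,w(u)\,a\,(\alpha_\rho+\beta_\rho a)
\le c^5\Bigl(\frac{\alpha_\rho}{\tau_r}+\frac{\beta_\rho\tau_b}{\tau_r^2}\Bigr)w(S_u).
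\]
By \eqref{EQ:star}, the $(m+1)$-faces with a subface in $E_\rho(u,H_u)$ weigh at most $c$ times as much. Summing over $u$ by \eqref{EQ:sum}, and then over $\rho$, gives the bound on $w(\Cut(\pi))$. \qed

\section{Aside: Polynomial Bounds}\label{sec:poly}

The exponents $2^{m-i}$ arise because \eqref{EQ:skeleton} involves the square of the larger of two weights. The expander mixing lemma involves their product instead. An assumption of that shape gives, on any poset, the kind of bounds known for simplicial complexes \cite{KM22,DD,KM25}.

For $U\subseteq X(r)_u$ and $V\subseteq X(m)_u$, let $E_u(U,V)$ be the set of $(m+1)$-faces that contain some $y\in U$ and $x\in V$ with $u\in\Inf\{x,y\}$.

\begin{thm}\label{TH:poly}
In Theorem~\ref{TH:main}, take $K,K'$ as in \S\ref{subsec:completion} and replace assumption (2) by the following: whenever $\dim u<r\le m$, $U\subseteq X(r)_u$ and $V\subseteq X(m)_u$,
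\[
w_u(E_u(U,V))\le\theta^{m+1-r}\bigl(w_u(U)+w_u(V)\bigr)+B\,w_u(U)\,w_u(V).
\]
Then $\cse_k(X,\calF)\ge K'\theta^{k+2}$ and $\ccd_k(X,\calF)\ge\theta^{k+1}$.
\end{thm}

\begin{proof}
Let $m\in\{k,k+1\}$ and $\tau_i=\theta^{m-i}$ for $-1\le i\le m$. Let $f\in Z^m$ with $0<\|f\|<\tau_{-1}$, and define the heavy faces $H$ of $S=\supp f$ as before. List the faces of $X$ in order of nondecreasing dimension, and let $\pi(x)$ be the first heavy subface of $x$.

Suppose that $z\in X(m+1)$ contains $x,x'\in S$ and that $y=\pi(x')$ precedes $\pi(x)$. Then $y\not\le x$. Any $u\in\Inf\{x,y\}$ is therefore a subface of $x$ that precedes $y$, so $u\notin H$. Thus $z\in E_u(H(r)_u,S_u)$, where $r=\dim y>\dim u$.

For such $u$ and $r$, both $w_u(H(r)_u)$ and $w_u(S_u)$ are at most $c^2w(S_u)/(\tau_rw(u))$, by \eqref{EQ:link} and \eqref{EQ:markov}. Also $w_u(S_u)<c\,\tau_{\dim u}\le c\,\theta\tau_r$. Since $\theta^{m+1-r}=\theta\tau_r$, the hypothesis gives
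\[
w(E_u(H(r)_u,S_u))\le c^4(2+B)\theta\,w(S_u).
\]
Summing over $u$ and $r$ yields $w(\Cut(\pi))\le c^5(k+2)(2+B)\theta\|f\|$. Together with \eqref{EQ:markov}, this shows that \eqref{EQ:good} holds. As in \S\ref{subsec:completion}, $f$ has a $q$-move for $q=K\tau_0$, and Lemma~\ref{LM:greedy} finishes the proof.
\end{proof}

\appendix
\section{Explicit Constants}\label{sec:constants}

Theorem~\ref{TH:partition} has free thresholds, but it absorbs all face counts into $c$. The technical version \cite[Thm.~11.2]{FK} keeps these counts. To recover it, we apply Lemmas~\ref{LM:move} and~\ref{LM:label} to the recursively defined heavy faces of \cite[\S13.1]{FK}. The two estimates in the proof below are those of \cite[Lems.~13.1 and~13.2]{FK}. Put
\[
\lambda_{i,j}=\frac{\Fmin_{j,d}}{\Fmax_{i,j,d}},\qquad
\Lambda_{i,j}=\frac{\Fmax_{j,d}}{\Fmin_{i,j,d}},\qquad
\mu_{i,j}=\frac{\Fmax_{i,d}}{\lambda_{i,j}}.
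\]
For $u\in X(i)$ and $x\in X(j)_u$, the inequalities \eqref{EQ:W} give
\begin{equation}\label{EQ:exact}
\lambda_{i,j}w(x)\le W(u)w_u(x)\le\Lambda_{i,j}w(x),\qquad w(X(j)_u)\le\mu_{i,j}w(u).
\end{equation}

Let $\calP$ be an $m$-intersection profile. Take $\veps_0,\dots,\veps_m>0$, and take $\alpha_\rho,\beta_\rho\ge0$ and $h_\rho>0$ for $\rho\in\calP$. Starting from $T_m=1$, define by decreasing induction on $b$
\[
s_\rho=\tfrac12\bigl(\Lambda_{b,\ell}\Fmax_{b,\ell}T_\ell+\Lambda_{b,r}\Fmax_{b,r}T_r\bigr),\qquad
T_b=\frac1{\Fmin_{b,d}}\sum_{\rho=(*,*,*,b)\in\calP}\frac{s_\rho}{h_\rho}.
\]
Finally, set
\[
\Sigma=\sum_{\rho\in\calP}\frac{\mu_{t,m+1}}{\lambda_{b,t}}\,s_\rho\,(\alpha_\rho+\beta_\rho h_\rho),\qquad
\tilde\veps=\min_{0\le i\le m}\frac{\lambda_{i,m}}{\Lambda_{i,m+1}}\,\veps_i.
\]

\begin{thm}\label{TH:exact}
Suppose that $\cbe_{m-\dim u-1}(X_u,\calF_u)\ge\veps_{\dim u}$ for $0\le\dim u\le m$, and that $\NIH^{\ell,r,t}_u$ is an $(\alpha_\rho,\beta_\rho)$-skeleton expander for all $\rho\in\calP$ and $u\in X(b)$. If $q\ge0$ and
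\begin{equation}\label{EQ:exact-cond}
\Fmax_{m,m+1}\Sigma+q\,\tilde\veps\sum_{i=0}^{m-1}T_i<\tilde\veps,
\end{equation}
then every nonzero $f\in Z^m$ with $T_{-1}\|f\|<1$ has a $q$-move.
\end{thm}

\begin{proof}
Put $H(m)=\supp f$. For $b=m-1,\dots,-1$ in turn, let $H(b)$ consist of the $u\in X(b)$ such that
\[
a_\rho(u):=\tfrac12\bigl(w_u(H(\ell)_u)+w_u(H(r)_u)\bigr)\ge h_\rho
\]
for some $\rho=(t,\ell,r,b)\in\calP$. We claim that $w(H(j))\le T_j\|f\|$ for all $j$. This is clear for $j=m$. If it holds for all $j>b$, then \eqref{EQ:exact} gives
\begin{equation}\label{EQ:a-sum}
\sum_{u\in X(b)}W(u)\,a_\rho(u)\le s_\rho\|f\|.
\end{equation}
Since $W(u)\ge\Fmin_{b,d}w(u)$, Markov's inequality gives the claim for $j=b$. In particular $\emptyset\notin H$, and Lemma~\ref{LM:label} provides a labelling $\pi$ of $\supp f$.

For $u\in X(b)-H$, skeleton expansion and \eqref{EQ:exact} give
\[
w(E_\rho(u,H_u))\le\lambda_{b,t}^{-1}\,W(u)\,a_\rho(u)\,(\alpha_\rho+\beta_\rho h_\rho).
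\]
Passing to the $(m+1)$-faces above this set costs a factor $\mu_{t,m+1}$, so \eqref{EQ:a-sum} yields $w(\Cut(\pi))\le\Sigma\|f\|$. By \eqref{EQ:cbe} and \eqref{EQ:exact}, the hypothesis of Lemma~\ref{LM:move} holds with $\eta=\tilde\veps$. Finally, \eqref{EQ:exact-cond} implies \eqref{EQ:move}.
\end{proof}

Use Theorem~\ref{TH:exact} with $m=k$ and $q=0$, and again with $m=k+1$ and $q>0$, marking the data of the second application by primes. Put $C=\max_{0\le i\le k}\mu_{i,k}$. Lemma~\ref{LM:greedy} gives
\[
\ccd_k(X,\calF)\ge\frac1{T_{-1}},\qquad
\cse_k(X,\calF)\ge\min\Bigl\{\frac1{T'_{-1}},\frac qC\Bigr\}.
\]
It also shows that Algorithm~\ref{AL:correct} turns any $f$ with $\dist(f,Z^k)<1/(\mu_{k,k+1}T'_{-1})$ into a cocycle $f'$ with $\dist(f,f')\le Cq^{-1}\mu_{k,k+1}\dist(f,Z^k)$.

These statements imply \cite[Thm.~11.2]{FK}, by the following comparison with the notation of \cite[\S11]{FK}.
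\begin{itemize}
\item Our $T_i$ is at most the $T_i(h)$ defined there, because the denominators of $c_\rho$ and $c'_\rho$ are at most $2\Fmin_{b,d}$.
\item The numbers $\tilde\veps$ agree, and each term of the sum multiplied by $q$ there is at least our $\tilde\veps\,T_i$.
\item We have $\Fmax_{m,m+1}\le U_\calP$, as the set $\{x\}\cup x(m)$ has $|x(m)|$ terminal elements for $x\in X(m+1)$.
\item We have $\Sigma\le S_{\alpha,\beta}(h)$, subject to one correction. The coefficient of $T_\ell$ in the bracket defining $S_{\alpha,\beta}$ is printed as $\Fmax_{b,\ell,d}\Fmax_{b,\ell}/\Fmin_{\ell,d}$. The computation proving \cite[Lem.~13.2]{FK} produces $\Fmax_{\ell,d}\Fmax_{b,\ell}/\Fmin_{b,\ell,d}=\Lambda_{b,\ell}\Fmax_{b,\ell}$ instead, and likewise for $T_r$. We take the computed value to be the intended one and make no claim about the printed one. Theorem~\ref{TH:main} is not affected.
\end{itemize}

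\end{document}
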